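\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dr}{\dashrightarrow}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\tPc}{\widetilde{\Pc}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\pu}{\{\!\{t\}\!\}}
\newcommand{\tev}{\theta^{\rm ev}}
\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\Gal}{Gal}
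\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Resolvent degree, Puiseux series and Hilbert's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Farb and Wolfson that Hilbert's 13th Problem and his Sextic and Octic Conjectures are equivalent to problems about lines on cubic surfaces and bitangents of plane quartics. One lemma on Puiseux series takes the place of the theory of versal actions, and the Octic case comes down to solving an equation of degree $8$ by intersecting three quadrics. The same method treats all subgroups of $W(E_6)$ and $W(E_7)^+$.
\end{abstract}

\tableofcontents

\section{Introduction}

In 2018 Farb and Wolfson \cite{FW} recast three conjectures of Hilbert, on polynomials of degree $6$, $7$ and $8$, as statements of classical enumerative geometry. The conjectures are still open (see \cite{RS2}). In this paper we reprove the equivalences by specialization. The idea is that a formula for the general instance of a problem also solves its special instances, and among these one can find the general polynomial.

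\subsection{Resolvent degree}

Fix a field $k$ of characteristic $0$. A {\em rational cover} is a generically finite rational map under which every component of the source dominates a component of the target, and every component of the target is dominated.

\begin{definition}[{\bf Resolvent degree}]
The {\em resolvent degree} $\RD(Y\dr X)$ of a rational cover is the least $d$ for which there is a tower of rational covers $X_r\dr\cdots\dr X_0=X$ such that $X_r$ dominates $Y$ over $X$ and each step is, over a dense open set, the pullback of a rational cover of varieties of dimension at most $d$.

Let $G$ be a finite group. By a {\em $G$-variety} we mean a variety with a generically free action of $G$ that is transitive on the irreducible components.\footnote{For irreducible varieties, generically free is the same as faithful. For reducible ones it is the sense in which ``faithful'' is used in \cite{FW}; compare \cite[\S 2]{GSW}.} The {\em resolvent degree} $\RD(G)$ is the supremum of $\RD(Y\to Y/G)$ over all $G$-varieties $Y$.
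\end{definition}

Let $\Pc_n$ be the space of monic polynomials of degree $n$, and let $\tPc_n\to\Pc_n$ be the cover obtained by marking a root. Hilbert \cite{Hi1,Hi2} conjectured that $\RD(\tPc_n\to\Pc_n)=n-4$ for $n=6$ (the Sextic Conjecture), $n=7$ (the 13th Problem) and $n=8$ (the Octic Conjecture).

\subsection{Hilbert's problems and geometry}

We keep the notation of \cite{FW} for moduli spaces.
\begin{itemize}
\item $\Cc_n(\Pb^m)$ classifies $n$ ordered points of $\Pb^m$ up to projective equivalence, and $\Mc_{0,n}=\Cc_n(\Pb^1)$.
\item $\Mc_2$ and $\Cc_{3,6}$ classify the curves $y^2=P(x)$ and $y^3=P(x)$, where $P$ is a square-free sextic. Their covers $\Mc_2(\widetilde\Delta)$ and $\widetilde{\Cc_{3,6}}$ order the six fixed points of the deck group over the $x$-line.
\item $\Hc_{3,3}$ classifies smooth cubic surfaces. Its covers $\Hc_{3,3}(1)$, $\Hc_{3,3}(27)$, $\Hc_{3,3}(6,6)$ and $H/S_6$ record one line, all lines, a double-six and an unordered hexahedral form. The cover $\Hc_{3,3}(27)$ is Galois with group $W(E_6)$.
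\item $\Hc_{4,2}$ classifies smooth plane quartics. Its covers $\Hc_{4,2}(1)$, $\Hc_{4,2}(28)$, $\Hc_{4,2}(\Ac)$, $\Hc_{4,2}(\tev)$ and $\Cay$ record one bitangent, all bitangents, an Aronhold set, an even theta characteristic and a Cayley octad. The cover $\Hc_{4,2}(28)$ is Galois with group $W(E_7)^+$, the rotation subgroup of $W(E_7)$.
\end{itemize}

The following contains Theorems 8.1, 8.3 and 8.4 of \cite{FW}.

\begin{theorem}[{\bf The geometry of Hilbert's conjectures}]\label{thm:main}
Let $n\in\{6,7,8\}$. Then $\RD(\tPc_n\to\Pc_n)=\RD(S_n)$, and this number is also the resolvent degree of each of the following covers.
\begin{enumerate}
\item\label{i:linear} $V\to V/S_n$, for any faithful representation $V$ of $S_n$.
\item\label{i:points} $\Cc_n(\Pb^m)\to\Cc_n(\Pb^m)/S_n$, for $1\le m\le n-3$.
\item\label{i:curves} For $n=6$: the covers $\Mc_2(\widetilde\Delta)\to\Mc_2$ and $\widetilde{\Cc_{3,6}}\to\Cc_{3,6}$, and their subcovers that mark a single fixed point.
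\item\label{i:cubic} For $n=6$: the covers $\Hc_{3,3}(27)\to\Hc_{3,3}(6,6)$ and $\Hc_{3,3}(27)\to H/S_6$.
\item\label{i:aronhold} For $n=7$: the cover $\Hc_{4,2}(28)\to\Hc_{4,2}(\Ac)$.
\item\label{i:octad} For $n=8$: the covers $\Hc_{4,2}(28)\to\Hc_{4,2}(\tev)$, $\Hc_{4,2}(28)\to\Cay$ and $\Hc_{4,2}(\Ac)\to\Hc_{4,2}(\tev)$.
\end{enumerate}
In particular, Hilbert's conjecture in degree $n$ holds if and only if any one of these covers has resolvent degree $n-4$.
\end{theorem}

A further short computation gives the companion equalities of \cite[Theorems 5.6, 8.2 and 8.5]{FW}. (The numerical upper bounds of Hamilton and of Klein--Burkhardt quoted there are separate classical results. We neither use nor reprove them.)

\begin{theorem}[{\bf Lines and bitangents}]\label{thm:weyl}
Let $Z=\Hc_{3,3}(27)$ and $G\subset W(E_6)$, or let $Z=\Hc_{4,2}(28)$ and $G\subset W(E_7)^+$. Then $\RD(Z\to Z/G)=\RD(G)$. In particular,
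\begin{align*}
\RD(W(E_6))&=\RD(\Hc_{3,3}(27)\to\Hc_{3,3})=\RD(\Hc_{3,3}(1)\to\Hc_{3,3})\\
&=\RD(\Hc_{4,2}(28)\to\Hc_{4,2}(1)),\\
\RD(W(E_7))&=\RD(W(E_7)^+)=\RD(\Hc_{4,2}(28)\to\Hc_{4,2})\\
&=\RD(\Cc_7(\Pb^2)\dr\Cc_7(\Pb^2)/W(E_7)^+).
\end{align*}
\end{theorem}

\subsection{The method}

Both theorems are applications of one criterion.

\begin{theorem}[{\bf Specialization criterion}]\label{thm:criterion}
Let $V$ be a linear representation of a finite group $G$, and let $X$ and $Z$ be $G$-varieties with $X$ smooth. Suppose there are equivariant rational maps
\[V\dr X\dr Z,\]
the second of which is dominant. Then $\RD(Z\to Z/G)=\RD(G)$.
\end{theorem}

Nothing is asked of the first map beyond equivariance, and the composite need not be defined. For the Octic Conjecture, $V$ has dimension $7$ and $X$ has dimension $30$.

The proof in \cite{FW} has three layers. It first studies how towers behave under passage to components, composites and Galois closures. It then develops versal $G$-varieties, starting from results of Buhler--Reichstein \cite{BuRe}, and proves a Jordan--H\"older inequality for $\RD(G)$. Finally it shows that $\Hc_{3,3}(27)$ and $\Hc_{4,2}(28)$ are versal, by citing dominant equivariant maps from the Cartan subalgebras of $E_6$ and $E_7$ \cite{DuRe2,DoOr,Pi}.

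Here Lemma~\ref{lem:split} replaces the first layer and Lemma~\ref{lem:puiseux} replaces the second. The third is not needed for Theorem~\ref{thm:main}, whose proof uses no root system. For Theorem~\ref{thm:weyl} it shrinks to a check of equivariance. We quote only the Newton--Puiseux theorem, Galois descent, and the classical descriptions of the covers recalled in \S\ref{sec:classical} and \S\ref{sec:weyl}.

\subsection{Historical remarks}

Resolvent degree is due to Brauer \cite{Br} and Arnol'd--Shimura \cite{AS}. The latter also considered fields closed under algebraic functions of $d$ variables. Reichstein \cite[\S 6]{Re} developed this point of view, and Lemma~\ref{lem:split} belongs to it. Lemma~\ref{lem:puiseux} is a form of his specialization result \cite[Proposition 5.1]{Re}. His argument refines a tower into Galois steps with simple groups and examines inertia at each step; ours looks only at leading coefficients.

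The case $X=V$ of Theorem~\ref{thm:criterion} is in \cite[\S 3]{FW}. The general case is an analogue for $\RD$ of a result of Reichstein--Scavia on the essential dimension of smooth weakly versal varieties \cite[Corollary 8.1]{RS1}; see also \cite[Theorem 8.3]{DuRe1}. Rational points on twists were brought to bear on versality in \cite{DuRe1}, and on resolvent degree in \cite{Re,GSW}.

The octad $(1:\tau_i:\tau_i^2:\tau_i^4)$ of \S\ref{sec:proof} is due to Elsenhans--Jahnel \cite[Proposition 2.6]{EJ2}, who used it for an inverse Galois problem. They check by computer that it yields the general quartic, a fact we do not need. The cuspidal cubic of \S\ref{sec:weyl} is the classical one of \cite{Pi,DoOr}, also used in \cite{FW}. What we add is the direct proof of the criterion and its application to these constructions.

\section{Rational covers and $d$-closed fields}

In this section we express resolvent degree as a splitting condition, and we show that the fields involved are stable under forming Puiseux series.

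\begin{convention}
Varieties are reduced and quasi-projective over $k$. Fields, other than $\Q$, contain $k$, and transcendence degrees are taken over $k$. A {\em generic point} of a variety is a field-valued point lying over the generic point of one of its components.
\end{convention}

\subsection{Splitting a cover}

A field $E$ is {\em $d$-closed} if it contains an algebraic closure of each of its subfields of transcendence degree at most $d$. Let $Y\dr X$ be a rational cover with $X$ irreducible, and put $K=k(X)$. The cover {\em splits} over a field $E\supset K$ if every $\Eb$-point of the generic fiber $Y_K$ is defined over $E$.

\begin{lemma}[{\bf \boldmath$\RD$ and splitting}]\label{lem:split}
$\RD(Y\dr X)\le d$ if and only if $Y\dr X$ splits over every $d$-closed field containing $K$.
\end{lemma}

\begin{proof}
Suppose we are given a tower as in the definition and a $d$-closed field $E\supset K$. Lift an $\Eb$-point of $Y_K$ to $X_r$, and let $x_i$ be its image in $X_i$. The point $x_0$ is defined over $E$. Suppose that $x_{i-1}$ is too, and that $X_i\dr X_{i-1}$ is pulled back from $\widetilde W\dr W$ with $\dim W\le d$. The image $w\in W$ of $x_{i-1}$ is defined over a subfield of $E$ of transcendence degree at most $d$. The finitely many points of $\widetilde W$ above $w$ are therefore defined over $E$, and so is $x_i$. By induction the cover splits.

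For the converse, call an extension $K'(\alpha)/K'$ {\em elementary} if $\alpha$ is algebraic over a subfield of $K'$ of transcendence degree at most $d$. The conjugates of $\alpha$ are then algebraic over the same subfield. Hence the coefficients of its minimal polynomial over $K'$ generate a field $F$ with $\trdeg F\le d$, and $K'(\alpha)=K'\otimes_FF(\alpha)$ is an allowed step of a tower.

Let $E\subset\overline K$ be the union of all finite chains of elementary extensions starting from $K$. Chains can be concatenated, so $E$ is a $d$-closed field. If the cover splits over $E$, then a single chain contains the function fields of all components of $Y$. Models of its terms form the required tower, once we add a last trivial step consisting of one copy of the top variety for each component of $Y$.
\end{proof}

The next statement is immediate from the lemma.

\begin{corollary}[{\bf Galois closures and composites}]\label{cor:basic}
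A rational cover of irreducible varieties has the same resolvent degree as its Galois closure. For rational covers $Z\dr Y\dr X$ of irreducible varieties,
\[\RD(Z\dr X)=\max\{\RD(Z\dr Y),\RD(Y\dr X)\}.\]
\end{corollary}

\subsection{Puiseux series}

Write $E\pu=\bigcup_{m\ge1}E((t^{1/m}))$. In characteristic $0$ the field $\Eb\pu$ is algebraically closed, by the Newton--Puiseux theorem \cite[Ch.~IV, Proposition 8]{Se}. The group $\Gamma=\Gal(\Eb/E)$ acts on it through the coefficients, with fixed field $E\pu$.

\begin{lemma}[{\bf Puiseux series over a \boldmath$d$-closed field}]\label{lem:puiseux}
If $E$ is $d$-closed, then so is $E\pu$.
\end{lemma}

\begin{proof}
Let $F\subset E\pu$ have transcendence degree at most $d$, and let $L$ be the algebraic closure of $F(t)$ in $\Eb\pu$. The group $\Gamma$ preserves $L$. It is enough to show that it acts trivially on $L$.

We claim that the leading coefficient of any nonzero $z\in L$ lies in $E$. Let $\kappa\subset E$ be the field of constant terms of the elements of $F(t)$ of order $\ge0$. If such elements $u_1,\dots,u_r$ have algebraically independent constant terms, then $t,u_1,\dots,u_r$ are algebraically independent: divide a relation by the largest possible power of $t$ and set $t=0$. Since $\trdeg F(t)\le d+1$, we get $\trdeg\kappa\le d$. Now $L$ contains all rational powers of $t$, so we may assume that $z$ has order $0$. Divide an equation for $z$ over $F(t)$ by a coefficient of least order, and set $t=0$. This shows that the leading coefficient of $z$ is algebraic over $\kappa$, and so lies in $E$.

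Suppose that $\sigma(z)\ne z$ for some $z\in L$ and $\sigma\in\Gamma$. The leading coefficient of $\sigma(z)-z$ is $e=\sigma(c)-c$ for some coefficient $c\in\Eb$ of $z$. By the claim $e$ is a nonzero element of $E$. Then $\sigma^j(c)=c+je$ for all $j$, so $c$ has infinitely many conjugates over $E$. This is a contradiction.
\end{proof}

\section{Computing the resolvent degree of a finite group}

In this section we prove the specialization criterion and record what it says about representations and subgroups.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $d=\RD(Z\to Z/G)$, so that $d\le\RD(G)$. Let $Y$ be any $G$-variety and let $E\supset k(Y/G)$ be $d$-closed. Over $E$, the generic fiber of $Y\to Y/G$ is a $G$-torsor, given by a continuous homomorphism $\rho\colon\Gamma=\Gal(\Eb/E)\to G$. By Lemma~\ref{lem:split}, it suffices to prove that $\rho$ is trivial.

\para{Finding a point}
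Let ${}^\rho X$ be the twist of $X$ by $\rho$, that is, the form of $X_E$ in which $\sigma\in\Gamma$ acts on $X(\Eb)$ by $x\mapsto\rho(\sigma)\sigma(x)$. The map $V\dr X$ induces a rational map ${}^\rho V\dr{}^\rho X$. By Hilbert's Theorem 90, ${}^\rho V$ is an affine space over the infinite field $E$, so its $E$-points are dense. Hence ${}^\rho X$ has an $E$-point.

\para{Making it generic}
As $X$ is smooth, the completed local ring of ${}^\rho X$ at this point is $E[[u_1,\dots,u_m]]$, where the $u_i$ are local coordinates and $m=\dim X$. The uncountable set $t\Q[[t]]$ contains $m$ series that are algebraically independent over $\Q$. They remain independent over $\Eb$, as one sees by expanding a relation in a $\Q$-basis of $\Eb$. Substituting them for the $u_i$ gives an $E((t))$-point of ${}^\rho X$, which is a generic point of $X$ when viewed in $X(\Eb((t)))$. Its image $z\in Z(\Eb((t)))$ is thus defined, is a generic point of $Z$, and satisfies
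\begin{equation}\label{eq:twisted}
\rho(\sigma)\sigma(z)=z\qquad\text{for all }\sigma\in\Gamma.
\end{equation}

\para{Applying the formula}
By \eqref{eq:twisted} the image of $z$ in $Z/G$ is fixed by $\Gamma$, so it defines an embedding $k(Z/G)\hookrightarrow E\pu$. By Lemmas~\ref{lem:puiseux} and~\ref{lem:split}, the cover $Z\to Z/G$ splits over $E\pu$. Therefore $\sigma(z)=z$ for all $\sigma$, and \eqref{eq:twisted} says that $\rho(\sigma)$ fixes $z$. A generic point of $Z$ has trivial stabilizer, so $\rho$ is trivial.
\end{proof}

\begin{corollary}[{\bf Representations and subgroups}]\label{cor:linear}
Let $G$ be a finite group.
\begin{enumerate}
\item\label{c:dom} If a $G$-variety $Z$ is equivariantly dominated by a representation $V$, then $\RD(Z\to Z/G)=\RD(G)$. This applies in particular when $Z$ is a faithful representation.
\item\label{c:sub} If $G'\subset G$, then $\RD(G')\le\RD(G)$.
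\item\label{c:two} Let $G'\subset G$ have index $2$ and even order. Then $\RD(Z\to Z/G)=\RD(G')$ for every irreducible $G$-variety $Z$ with $\RD(Z\to Z/G')=\RD(G')$. In particular $\RD(G)=\RD(G')$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (\ref{c:dom}), the representation $V$ is faithful because $Z$ is, so we may take $X=V$. For (\ref{c:sub}), apply Corollary~\ref{cor:basic} to $V\to V/G'\to V/G$ with $V$ faithful. For (\ref{c:two}), apply it to $Z\to Z/G'\to Z/G$, where the second cover has resolvent degree at most $\RD(\Z/2\Z)\le\RD(G')$. The last assertion is the case $Z=V$.
\end{proof}

\section{Hilbert's conjectures and classical geometry}

In this section we recall how the covers in Theorem~\ref{thm:main} are constructed, and then we prove the theorem.

\subsection{The classical constructions}\label{sec:classical}

These constructions are defined over $\Q$. They are the ones by which \cite{FW} identifies the covers in question.

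\para{Six points and double-sixes}
Blowing up six general points of $\Pb^2$ gives a cubic surface with six ordered skew lines, and these label all $27$ lines. This defines an $S_6$-equivariant birational map $\Cc_6(\Pb^2)\dr\Hc_{3,3}(27)$. The six lines form half of a double-six with stabilizer $S_6\times\Z/2\Z$, so $\Hc_{3,3}(6,6)=\Hc_{3,3}(27)/(S_6\times\Z/2\Z)$. Unordered hexahedral forms correspond to double-sixes, so $H/S_6$ is birational to $\Hc_{3,3}(6,6)$ over $\Hc_{3,3}$. See \cite[\S\S 9.1, 9.4]{Do} and \cite[Example 3.7]{EJ1}.

\para{Seven points and Aronhold sets}
The blowup of seven general points of $\Pb^2$ is a double plane branched over a smooth quartic. The seven exceptional curves map to an ordered Aronhold set, which labels all $28$ bitangents. Every quartic with an ordered Aronhold set arises in this way. We obtain a dominant $S_7$-equivariant map $\Cc_7(\Pb^2)\dr\Hc_{4,2}(28)$, and $\Hc_{4,2}(\Ac)=\Hc_{4,2}(28)/S_7$. See \cite[Ch.~IX.2]{DoOr}.

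\para{Three quadrics and Cayley octads}
Let $\Nc$ be the variety of tuples $(q_1,q_2,q_3;p_1,\dots,p_8)$, where the $q_i$ are quadratic forms on $\Pb^3$ whose common zero scheme consists of the eight distinct points $p_j$. It is an $S_8$-torsor over an open subset of the space $\Ab^{30}$ of triples of forms. Hence it is a smooth $S_8$-variety.

By a theorem of Hesse, for a general triple the curve $\det(\lambda_1q_1+\lambda_2q_2+\lambda_3q_3)=0$ is a smooth quartic with an even theta characteristic, and every such pair arises. Its bitangents correspond to the $28$ pairs $\{p_i,p_j\}$. We obtain a dominant $S_8$-equivariant map $\Nc\dr\Hc_{4,2}(28)$, and both $\Hc_{4,2}(\tev)$ and $\Cay$ are birational to $\Hc_{4,2}(28)/S_8$. The seven pairs containing $p_8$ give an Aronhold set, with stabilizer the standard $S_7\subset S_8$. See \cite[\S 6.3]{Do} and \cite[Ch.~IX]{DoOr}.

\subsection{The equivalences}\label{sec:proof}

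\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that each cover has resolvent degree $\RD(S_n)$.

\para{Polynomials and item \ref{i:linear}}
The Galois closure of $\tPc_n\to\Pc_n$ is $\Ab^n\to\Ab^n/S_n$. Apply Corollaries~\ref{cor:basic} and~\ref{cor:linear}(\ref{c:dom}).

\para{Item \ref{i:points}}
The representation $(\Ab^m)^n$ dominates $\Cc_n(\Pb^m)$, so we need only check that $S_n$ acts faithfully on the latter. A nontrivial kernel would contain $A_n$, and hence $(1\,2\,3)$. The first $m+2$ points of a general configuration form a projective frame. The unique projectivity that permutes this frame by $(1\,2\,3)$ is not the identity, so it moves the general $(m+3)$rd point. Thus $(1\,2\,3)$ acts nontrivially.

\para{Item \ref{i:curves}}
For $e=2,3$, sending $\tau\in\Ab^6$ to the curve $y^e=\prod_i(x-\tau_i)$, with fixed points $(\tau_i,0)$, gives a dominant equivariant map to $\Mc_2(\widetilde\Delta)$ or $\widetilde{\Cc_{3,6}}$. Both spaces map equivariantly to $\Mc_{0,6}$, so $S_6$ acts faithfully on them, and Corollary~\ref{cor:linear}(\ref{c:dom}) applies. They are the Galois closures of the covers that mark one fixed point.

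\para{Items \ref{i:cubic} and \ref{i:aronhold}}
The $S_6$-representation $(\Ab^2)^6$ dominates $\Hc_{3,3}(27)$, and the $S_7$-representation $(\Ab^2)^7$ dominates $\Hc_{4,2}(28)$. Apply Corollary~\ref{cor:linear}(\ref{c:dom}). For item~\ref{i:cubic}, pass from $S_6$ to $S_6\times\Z/2\Z$ by Corollary~\ref{cor:linear}(\ref{c:two}).

\para{Item \ref{i:octad}}
Let $V\subset\Ab^8$ be the hyperplane $\sum\tau_i=0$. For $\tau\in V$ write
\[f(x)=\prod_{i=1}^8(x-\tau_i)=x^8+a_2x^6+a_3x^5+\cdots+a_8,\]
and define quadratic forms in $(w:x:y:z)$ by
\begin{gather*}
q_1=wy-x^2,\qquad q_2=wz-y^2,\\
q_3=z^2+a_2yz+a_3xz+a_4wz+a_5xy+a_6wy+a_7wx+a_8w^2.
\end{gather*}
They have no common zero with $w=0$. On the chart $w=1$, the equations $q_1=q_2=q_3=0$ read $y=x^2$, $z=x^4$, $f(x)=0$. So when the $\tau_i$ are distinct, the common zero scheme consists of the eight distinct points $p_i=(1:\tau_i:\tau_i^2:\tau_i^4)$. This defines an equivariant map $V\dr\Nc$. Theorem~\ref{thm:criterion}, applied to
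\[V\dr\Nc\dr\Hc_{4,2}(28),\]
settles the first two covers of item~\ref{i:octad}. The first is the Galois closure of the third, because $S_7$ contains no nontrivial normal subgroup of $S_8$.
\end{proof}

\section{Subgroups of $W(E_6)$ and $W(E_7)^+$}\label{sec:weyl}

In this section we prove Theorem~\ref{thm:weyl}. It needs one more classical construction.

\para{The Cremona action}
For $n=6,7$, let $X_n\subset\Cc_n(\Pb^2)$ be the locus of distinct points with no three on a line and no six on a conic. Using the first four points as a frame identifies $X_n$ with an open subset of $(\Pb^2)^{n-4}$, so $X_n$ is smooth. It classifies marked del Pezzo surfaces of degree $9-n$, and $W(E_n)$ acts on it by changing the marking.

The simple reflections act as the transpositions $(i\ \ i{+}1)$ and the standard Cremona transformation. To apply the latter, make the first three points the coordinate points and invert the coordinates of the others. This is a regular automorphism of $X_n$, since those coordinates are nonzero and the blown-up surface does not change. The dominant maps $X_6\dr\Hc_{3,3}(27)$ and $X_7\dr\Hc_{4,2}(28)$ of \S\ref{sec:classical} are equivariant for $W(E_6)$ and $W(E_7)^+$, and the stabilizer of a bitangent in $W(E_7)^+$ is isomorphic to $W(E_6)$. See \cite[Chs.~VI, VII, IX]{DoOr}.

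\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Let $p(u)=(1:u:u^3)$. A linear form restricts to this curve as a polynomial of degree at most $3$ with no $u^2$ term, and a quadratic form as one of degree at most $6$ with no $u^5$ term. So three distinct points of the curve can lie on a line, or six on a conic, only if their parameters sum to zero. Hence $\tau\mapsto(p(\tau_1),\dots,p(\tau_n))$ defines an $S_n$-equivariant rational map $\Ab^n\dr X_n$.

Put $s=\tau_1+\tau_2+\tau_3$, and define a linear involution $r$ of $\Ab^n$ by
\[\tau_i\mapsto\tau_i-\tfrac23s\quad(i\le3),\qquad\tau_j\mapsto\tau_j+\tfrac13s\quad(j\ge4).\]
On the basis $-s,\ \tau_1-\tau_2,\ \dots,\ \tau_{n-1}-\tau_n$ of linear forms, $r$ and the transpositions $(i\ \ i{+}1)$ act as the simple reflections of $E_n$ act on the simple roots. Thus $\Ab^n$ is a representation of $W(E_n)$.

For $i\le 3$, let $\ell_i$ be the linear form that vanishes at the two points $p(\tau_a)$ with $a\le3$, $a\ne i$, scaled so that
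\[\ell_i(p(u))=(u-\tau_1)(u-\tau_2)(u-\tau_3)\,\frac{u-\tau_i+s}{u-\tau_i}.\]
In the coordinates $(\ell_1:\ell_2:\ell_3)$, the first three points are the coordinate points, and for $j\ge4$,
\[p(\tau_j)=\left(\frac{\tau_j-\tau_1+s}{\tau_j-\tau_1}:\frac{\tau_j-\tau_2+s}{\tau_j-\tau_2}:\frac{\tau_j-\tau_3+s}{\tau_j-\tau_3}\right).\]
The involution $r$ interchanges each numerator with its denominator, so it induces the Cremona transformation. Therefore $\Ab^n\dr X_n$ is $W(E_n)$-equivariant.

Theorem~\ref{thm:criterion}, applied to $\Ab^n\dr X_n\dr Z$, gives $\RD(Z\to Z/G)=\RD(G)$. Applied with $X_7$ in place of $Z$, it gives the statement about $\Cc_7(\Pb^2)$. Finally, $\Hc_{3,3}(27)\to\Hc_{3,3}$ is the Galois closure of $\Hc_{3,3}(1)\to\Hc_{3,3}$, and $\RD(W(E_7))=\RD(W(E_7)^+)$ by Corollary~\ref{cor:linear}(\ref{c:two}).
\end{proof}

\begin{thebibliography}{DuRe2}
\footnotesize

\bibitem[AS]{AS}
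V. Arnol'd and G. Shimura, Superpositions of algebraic functions, {\em Proc. Sympos. Pure Math.} 28 (1976), 45--46.

\bibitem[Br]{Br}
R. Brauer, On the resolvent problem, {\em Ann. Mat. Pura Appl.} (4) 102 (1975), 45--55.

\bibitem[BuRe]{BuRe}
J. Buhler and Z. Reichstein, On the essential dimension of a finite group, {\em Compositio Math.} 106 (1997), 159--179.

\bibitem[Do]{Do}
I. Dolgachev, {\em Classical Algebraic Geometry: A Modern View}, Cambridge Univ. Press, 2012.

\bibitem[DoOr]{DoOr}
I. Dolgachev and D. Ortland, Point sets in projective spaces and theta functions, {\em Ast\'erisque} 165 (1988).

\bibitem[DuRe1]{DuRe1}
A. Duncan and Z. Reichstein, Versality of algebraic group actions and rational points on twisted varieties, {\em J. Algebraic Geom.} 24 (2015), 499--530.

\bibitem[DuRe2]{DuRe2}
A. Duncan and Z. Reichstein, Pseudo-reflection groups and essential dimension, {\em J. Lond. Math. Soc.} (2) 90 (2014), 879--902.

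\bibitem[EJ1]{EJ1}
A.-S. Elsenhans and J. Jahnel, Moduli spaces and the inverse Galois problem for cubic surfaces, {\em Trans. Amer. Math. Soc.} 367 (2015), 7837--7861.

\bibitem[EJ2]{EJ2}
A.-S. Elsenhans and J. Jahnel, On plane quartics with a Galois invariant Cayley octad, arXiv:1710.07279.

\bibitem[FW]{FW}
B. Farb and J. Wolfson, Resolvent degree, Hilbert's 13th Problem and geometry, {\em Enseign. Math.} 65 (2019), 303--376; arXiv:1803.04063.

\bibitem[GSW]{GSW}
C. G\'omez-Gonz\'ales, A. Sutherland and J. Wolfson, Generalized versality, special points, and resolvent degree for the sporadic groups, arXiv:2310.09375.

\bibitem[Hi1]{Hi1}
D. Hilbert, Mathematical problems, reprinted in {\em Bull. Amer. Math. Soc.} 37 (2000), 407--436.

\bibitem[Hi2]{Hi2}
D. Hilbert, \"Uber die Gleichung neunten Grades, {\em Math. Ann.} 97 (1927), 243--250.

\bibitem[Pi]{Pi}
H. Pinkham, R\'esolution simultan\'ee de points doubles rationnels, {\em Lecture Notes in Math.} 777, Springer, 1980, 179--204.

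\bibitem[Re]{Re}
Z. Reichstein, Hilbert's 13th problem for algebraic groups, {\em Enseign. Math.} 71 (2025), 139--192; arXiv:2204.13202.

\bibitem[RS1]{RS1}
Z. Reichstein and F. Scavia, The behavior of essential dimension under specialization, arXiv:2112.12840.

\bibitem[RS2]{RS2}
Z. Reichstein and F. Scavia, The resolvent degree of the general polynomial of degree $n$ is at most $n-\sqrt n$, arXiv:2612.01424.

\bibitem[Se]{Se}
J.-P. Serre, {\em Local Fields}, Graduate Texts in Math. 67, Springer, 1979.

\end{thebibliography}
\end{document}
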